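\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[left=2.3cm,right=2.3cm,top=2.3cm,height=245mm]{geometry}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\Dx{\Delta_x}
\def\Nx{\nabla_x}
\def\Dt{\partial_t}
\def\eb{\varepsilon}
\def\E{\mathcal E}
\def\En{\mathbf E}

\begin{document}
\title[Energy-to-Strichartz estimate]{A direct proof of the energy-to-Strichartz estimate for the
measure-driven quintic wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Savostianov and Zelik on well-posedness, energy-to-Strichartz
estimates and dissipativity for the damped quintic wave equation on the 3D torus driven by a measure.
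It needs neither profile decomposition nor induction on energy, and it assumes no result about
non-linear waves. The bounds are explicit, and the Bahouri--G\'erard estimate, on which the original
proof rests, is obtained as a by-product.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s.i}
This paper is concerned with the problem
\begin{equation}\label{eq.main}
\Dt^2u+\gamma\Dt u+(1-\Dx)u+f(u)=\mu,\qquad \xi_u\big|_{t=\tau}=\xi_\tau=\{u_\tau,u'_\tau\},
\end{equation}
on the torus $\T^3=(\R/2\pi\mathbb Z)^3$. Here $\gamma>0$, the pair $\xi_u:=\{u,\Dt u\}$ takes values in
the energy space $\E:=H^1(\T^3)\times L^2(\T^3)$, and the force $\mu$ is a measure in time with values in
$H:=L^2(\T^3)$, see Section \ref{s.p} for the definitions. The non-linearity $f\in C^2(\R)$ is of the form
\begin{equation}\label{eq.f}
f(u)=u^5+h(u),\qquad |h''(u)|\le C(1+|u|^q),\quad q<3,\quad h(0)=0.
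\end{equation}

The energy identity controls $\xi_u$ in $\E$. For non-linearities of at most cubic growth this is all
that the theory of attractors requires, see \cite{CV}. For faster growth one works with Shatah--Struwe
solutions, which belong in addition to $L^4_{loc}(L^{12})$, and one needs to bound this norm uniformly in
time. Below the quintic growth rate, such a bound follows from the linear Strichartz estimate by
perturbation. At the quintic rate, the non-concentration method of Grillakis \cite{Gr} and of Shatah and
Struwe \cite{SS} shows that the norm is finite, but does not bound it by the energy. For autonomous
equations this obstacle can be avoided with the help of the Lyapunov function \cite{KSZ}. For
non-autonomous equations on the torus it was removed by Savostianov and Zelik, who built their theory of
uniform attractors on the following result \cite[Theorem 1.1]{SZ}.

\begin{theorem}\label{Th.main}
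Let $f$ satisfy \eqref{eq.f} and let $\mu\in M_b(\R,H)$. Then, for all $\tau\in\R$ and $\xi_\tau\in\E$,
problem \eqref{eq.main} has a unique global Shatah--Struwe solution $u$, and $\xi_u(t)$ is a locally
Lipschitz function of $\xi_\tau$. For all $t\ge\tau$, this solution obeys the energy-to-Strichartz estimate
\begin{equation}\label{0.es}
\|u\|_{L^4(t,t+1;L^{12})}\le Q(\|\xi_u(t)\|_\E)+Q(\|\mu\|_{M(t,t+1;H)})
\end{equation}
and the dissipative estimate
\begin{equation}\label{0.dis}
\|\xi_u(t)\|_\E+\|u\|_{L^4(t,t+1;L^{12})}\le Q(\|\xi_\tau\|_\E)e^{-\delta(t-\tau)}+Q(\|\mu\|_{M_b(\R,H)}).
\end{equation}
The constant $\delta>0$ and the increasing function $Q$ depend only on $f$ and $\gamma$.
\end{theorem}

The proof in \cite{SZ}, see also its sequel \cite{MSSZ}, starts from a deep theorem: for the equation
\begin{equation}\label{0.model}
\Dt^2v-\Dx v+v^5=0,\qquad x\in\R^3,
\end{equation}
the $L^4(\R;L^{12})$-norm of $v$ is bounded by a function of the energy. Bahouri and G\'erard \cite{BG}
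derived this from the global theory of \cite{SS,BS} by profile decomposition. Nakanishi \cite{Na} and Tao
\cite{T06} obtained it by induction on energy. In \cite{SZ} this bound is moved to the torus, the force is
approximated by sums of Dirac masses, the solution is expanded into a telescoping sum of solutions of the
unforced equation, and finally $h$ is restored by a perturbation argument.

Our aim is to prove Theorem \ref{Th.main} without the theorem on \eqref{0.model} and without these
reductions. We work directly with the forced equation. Beyond textbook material (the Kirchhoff formula and
the Sobolev and Hardy inequalities), we quote only the Strichartz estimate for the \emph{linear} wave
equation. The proof gives $Q(R)=\exp(C(1+R)^{192})$. We do not revisit the applications to attractors made
in \cite{SZ}.

The idea is as follows. Let $E$ be a bound for the energy and let $e$ be the energy density. The Morawetz
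inequality bounds $\iint u^6(t,x)|x-y|^{-1}dx\,dt$ by $CE$ for every centre $y$, but for a non-radial
solution one does not know where to put the centre. We integrate over all centres against the energy
density at one \emph{frozen} time $t_0$:
\begin{equation}\label{0.key}
\iiint\frac{u^6(t,x)\,e(t_0,y)}{|x-y|}\,dx\,dy\,dt\le CE^2.
\end{equation}
By finite speed of propagation, wherever $u^6$ concentrates at time $t$, some energy lies within distance
about $|t-t_0|$ at time $t_0$. So \eqref{0.key} detects every concentration, and we never have to track its
position. Now cut the time interval into two parts with equal Strichartz norms, keep the shorter part, and
repeat $n$ times. If $t_0$ lies in the last interval, each of the $n$ discarded parts contributes a fixed
amount to \eqref{0.key}. This bounds $n$, that is, the logarithm of the Strichartz norm.

Most of the ingredients are known. Splitting time into intervals of small Strichartz norm and counting them
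by a Morawetz inequality is the scheme of Bourgain \cite{Bo} and Tao \cite{T05} for the radial
Schr\"odinger equation; the comparison with linear waves issued from both ends of the time interval is
taken from \cite{T05}. The closest work is \cite{T06}. We borrow from it the pointwise bound \eqref{4.far},
and it is remarked there that concentration occurs on the scale of the interval, which is the content of
our Lemma \ref{Lem.conc}. Morawetz estimates were combined with finite speed of propagation for non-radial
solutions in \cite{Na}. Averaging the centre against a conserved density is the idea of the interaction
Morawetz estimates \cite{CKSTT}. Dodson \cite{Do} applied it to \eqref{0.model} with the weight $e(t,y)$ at
the running time, under additional a priori bounds in $L^2\times\dot H^{-1}$ and $\dot H^2\times\dot H^1$.
The step which we have not found in the literature is the use of the frozen weight together with the
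bisection. It is this step that replaces the induction on energy.

Sections \ref{s.p} and \ref{s.en} contain the standard local theory and energy estimates. The key bound is
proved in Section \ref{s.str} for integrable forces, and measures are reached by mollification in Section
\ref{s.mes}. The classical cone and Morawetz estimates are verified in the Appendix.

\section{Notation and preliminaries}\label{s.p}
The letters $C$ and $c$ denote positive constants which depend only on $f$ and $\gamma$, and
$(\cdot,\cdot)$ is the inner product of $H$. Functions on $\T^3$ are identified with periodic functions on
$\R^3$. We write $d(x,y)$ for the distance on $\T^3$ and $B(x,r)$ for a ball; all radii will be less than
$\pi$. For a time interval $I$ of length $|I|$, we set $S(I):=L^4(I;L^{12}(\T^3))$. If $\mu$ is an
$H$-valued Borel measure with variation $|\mu|$, then $\|\mu\|_{M(a,b;H)}:=|\mu|([a,b])$, and $M_b(\R,H)$
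is the space of measures for which $\|\mu\|_{M_b(\R,H)}:=\sup_t\|\mu\|_{M(t,t+1;H)}$ is finite.

Let $F$ be a primitive of $f$. If its additive constant is large enough, \eqref{eq.f} implies
\begin{equation}\label{2.f}
f(0)=0,\quad |f'(u)|\le C(1+u^4),\quad F(u)\ge1+cu^6,\quad uf(u)-2F(u)\ge cu^6-C.
\end{equation}
No other property of $f$ will be used. The energy density and the energy are
$$
e:=\tfrac12|\Dt u|^2+\tfrac12|\Nx u|^2+F(u),\qquad \En(\xi_u):=\int_{\T^3}e\,dx.
$$
Thus $\En\ge1$ and $c\|\xi\|_\E\le\En(\xi)^{1/2}\le C(1+\|\xi\|_\E)^3$. We use the same notion of solution
as \cite{SZ}.

\begin{Def}\label{Def.sol}
A function $u$ with $\xi_u\in L^\infty(\tau,T;\E)$ and $u\in S([\tau,T])$ is a \emph{Shatah--Struwe
solution} of \eqref{eq.main} on $[\tau,T]$ if the equation holds in distributions on $(\tau,T)\times\T^3$,
the function $\xi_u$ is weakly left-continuous in $\E$, $\xi_u(\tau)=\xi_\tau$, and the weak limit
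$\xi_u(\tau+0)$ equals $\{u_\tau,u'_\tau+\mu(\{\tau\})\}$.
\end{Def}

The result which we take from the linear theory is the following.

\begin{prop}\label{Prop.lin}
Let $I$ be a closed interval with $|I|\le1$, and let $t_0\in I$, $\xi_0\in\E$, $g\in L^1(I;H)$. Then the
problem $\Dt^2z-\Dx z=g$, $\xi_z(t_0)=\xi_0$, has a unique solution with $\xi_z\in C(I;\E)$, and
\begin{equation}\label{2.str}
\|\xi_z\|_{C(I;\E)}+\|z\|_{S(I)}\le C\big(\|\xi_0\|_\E+\|g\|_{L^1(I;H)}\big).
\end{equation}
\end{prop}

See \cite{GV,So} for the case of $\R^3$. The periodic case follows by cutting off the data and the force
and using the finite speed of propagation. For $\xi_0=0$ the solution is
$z(t)=\int_{t_0}^tG(t-s)g(s)\,ds$, where $G(t)=\sin(t\sqrt{-\Dx})/\sqrt{-\Dx}$ is given by the Kirchhoff
formula
\begin{equation}\label{2.kir}
(G(t)\varphi)(x)=\frac1{4\pi t}\int_{\{y\in\R^3:\,|y|=t\}}\varphi(x+y)\,dS_y,\qquad t>0.
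\end{equation}

\section{The quintic wave equation: local theory and energy estimates}\label{s.en}
Everything in this Section is standard. We write \eqref{eq.main} as $\Dt^2u-\Dx u=\mu-N(u)$ with
$N(u):=\gamma\Dt u+u+f(u)$. Then $N(0)=0$ and, by \eqref{2.f}, the H\"older inequality and the embedding
$H^1\subset L^6$,
\begin{equation}\label{3.N}
\|N(u_1)-N(u_2)\|_H\le C\big(1+\|u_1\|^4_{L^{12}}+\|u_2\|^4_{L^{12}}\big)\|\xi_{u_1}-\xi_{u_2}\|_\E.
\end{equation}

\begin{prop}\label{Prop.uni}
Any two Shatah--Struwe solutions of \eqref{eq.main} with the same measure $\mu$ satisfy
\begin{equation}\label{3.lip}
\|\xi_{u_1}(t)-\xi_{u_2}(t)\|_\E\le C\|\xi_{u_1}(\tau)-\xi_{u_2}(\tau)\|_\E\,
\exp\Big(C\int_\tau^t\big(1+\|u_1\|^4_{L^{12}}+\|u_2\|^4_{L^{12}}\big)\,ds\Big).
\end{equation}
\end{prop}
\begin{proof}
The measure and the initial jump cancel in the difference $z=u_1-u_2$, which solves
$\Dt^2z-\Dx z=N(u_2)-N(u_1)\in L^1(\tau,T;H)$. Each Fourier coefficient of $z$ solves a linear ODE with an
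integrable right-hand side, so $\xi_z$ agrees with the solution from Proposition \ref{Prop.lin} for almost
all $t$ and, by left-continuity, for all $t$. It remains to apply \eqref{2.str}, \eqref{3.N} and the
Gronwall inequality on successive unit intervals.
\end{proof}

\begin{prop}\label{Prop.loc}
Let $\mu\in L^1_{loc}(\R,H)$. Then \eqref{eq.main} has a Shatah--Struwe solution on a maximal interval
$[\tau,T_*)$, with $\xi_u\in C([\tau,T_*);\E)$. For some $\delta=\delta(f,\gamma)>0$, it satisfies
\begin{equation}\label{3.dis}
\En(\xi_u(t))^{1/2}\le C\En(\xi_\tau)^{1/2}e^{-\delta(t-\tau)}
+C\int_\tau^te^{-\delta(t-s)}\big(1+\|\mu(s)\|_H\big)\,ds.
\end{equation}
If $T_*<\infty$, then $\|u\|_{S([\tau,T_*))}=\infty$.
\end{prop}
\begin{proof}
Let $z$ solve $\Dt^2z-\Dx z=\mu$, $\xi_z(\tau)=\xi_\tau$, and let $R:=1+\|\xi_z\|_{C([\tau,\tau+1];\E)}$.
Given $r\in(0,1)$, choose $I=[\tau,T]$ so short that $|I|+\|z\|^4_{S(I)}\le r^4$. Consider the closed ball
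of radius $r$ about $z$ in the norm given by the left-hand side of \eqref{2.str}. By \eqref{3.N}, the map
$N$ from this ball to $L^1(I;H)$ is bounded by $Cr^4R$ and has Lipschitz constant $Cr^4$. Hence, for small
$r$, the map $u\mapsto z-\int_\tau^tG(t-s)N(u)(s)\,ds$ is a contraction of the ball. This gives a local
solution and, by uniqueness, a maximal one.

With $g:=\mu-\gamma\Dt u-u$, the solution satisfies the local energy identity
\begin{equation}\label{3.loc}
\Dt e=\operatorname{div}_x(\Dt u\,\Nx u)+g\,\Dt u
\end{equation}
in distributions. To see this, mollify the equation $\Dt^2u-\Dx u=g-f(u)$ in $x$ and multiply by the
mollified $\Dt u$. We can pass to the limit because $\xi_u\in C(\E)$ and $g-f(u)\in L^1_{loc}(H)$. Finally,
the chain rule $\nabla_{t,x}F(u)=f(u)\nabla_{t,x}u$ holds since its right-hand side is locally integrable.

Let $\beta:=\frac12\min\{1,\gamma\}$ and $Y^2:=\En(\xi_u)+\frac{1+\beta\gamma}2\|u\|_H^2+\beta(u,\Dt u)$.
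Then $Y\ge1$ and $Y^2$ is comparable with $\En(\xi_u)$. Integrating \eqref{3.loc} over $\T^3$ and adding
the equation tested with $\beta u$, we find
$$
\frac d{dt}Y^2+(\gamma-\beta)\|\Dt u\|_H^2+\beta\|u\|^2_{H^1}+\beta(f(u),u)=(\mu,\Dt u+\beta u).
$$
Since $uf(u)\ge2F(u)-C$, this gives $Y'+\delta Y\le C(1+\|\mu\|_H)$, and \eqref{3.dis} follows.

If both $T_*$ and $\|u\|_{S([\tau,T_*))}$ were finite, \eqref{3.N} and \eqref{3.dis} would give
$N(u)\in L^1(\tau,T_*;H)$. Then $\xi_u(t)$ would have a limit in $\E$ as $t\to T_*$ by Proposition
\ref{Prop.lin}, and the solution could be continued.
\end{proof}

\section{The quintic wave equation: control of the Strichartz norm}\label{s.str}
We now include the linear lower order terms in the force and consider
\begin{equation}\label{4.eq}
\Dt^2u-\Dx u+f(u)=g,\qquad t\in[0,T],\quad T\le1.
\end{equation}
The next theorem is the core of the paper.

\begin{theorem}\label{Th.key}
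Let $u\in S([0,T])$ with $\xi_u\in C([0,T];\E)$ solve \eqref{4.eq}, and let $E\ge1$ be such that
\begin{equation}\label{4.E}
\max_{t\in[0,T]}\En(\xi_u(t))\le E,\qquad \|g\|_{L^1(0,T;H)}\le E^{1/2}.
\end{equation}
Then $\|u\|_{S([0,T])}\le\exp(CE^{32})$.
\end{theorem}

We keep these assumptions until the theorem is proved. Note that they are invariant under the time
reversal $t\mapsto T-t$. We need three classical estimates, which are proved in Section \ref{s.ap} by
integration by parts.

\begin{lemma}\label{Lem.cl}
For every $x\in\T^3$, the following inequalities hold.

1) Finite speed of propagation: for all $t,t_0\in[0,T]$ and $0<r\le1$,
\begin{equation}\label{4.speed}
\int_{B(x,r)}e(t,y)\,dy\le\int_{B(x,r+|t-t_0|)}e(t_0,y)\,dy
+(2E)^{1/2}\Big|\int_{t_0}^t\|g(s)\|_H\,ds\Big|.
\end{equation}

2) Flux through a light cone: for almost all $t\in(0,T)$,
\begin{equation}\label{4.flux}
\int_{|y|<t}F\big(u(t-|y|,x+y)\big)\,dy\le3E.
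\end{equation}

3) Morawetz inequality:
\begin{equation}\label{4.mor}
\int_0^T\!\!\int_{\T^3}\frac{u^6(t,y)}{d(x,y)}\,dy\,dt\le CE.
\end{equation}
\end{lemma}

Integrating \eqref{4.mor} over the centre against $e(t_0,\cdot)\ge0$, we get, for every $t_0\in[0,T]$,
\begin{equation}\label{4.W}
\int_0^TW(t,t_0)\,dt\le CE^2,\qquad
W(t,t_0):=\int_{\T^3}\int_{\T^3}\frac{u^6(t,x)\,e(t_0,y)}{d(x,y)}\,dx\,dy.
\end{equation}
Our task is to bound this integral from below. We fix three parameters
$$
\eta:=c_1E^{-1/18},\qquad\kappa:=c_2E^{-5/2},\qquad\eb:=c_3E^{-16},
$$
where the small constants $c_1,c_2,c_3\in(0,1)$ depend only on $f$ and are chosen in this order. Let $z_0$
and $z_T$ solve the linear equation $\Dt^2z-\Dx z=g$ with $\xi_{z_0}(0)=\xi_u(0)$ and
$\xi_{z_T}(T)=\xi_u(T)$. We call a closed interval $J\subset[0,T]$ \emph{quiet} if
\begin{equation}\label{4.quiet}
\int_J\big(1+\|g\|_H+\|z_0\|^4_{L^{12}}+\|z_T\|^4_{L^{12}}\big)\,dt\le\eb.
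\end{equation}
Subintervals of a quiet interval are quiet. By \eqref{2.str}, the same integral over $[0,T]$ is at most
$CE^2$, so $[0,T]$ is a union of at most $CE^{18}$ quiet intervals.

We first show that, on a quiet interval, the Strichartz norm can accumulate only if the potential energy
concentrates on the scale of the interval.

\begin{lemma}\label{Lem.conc}
Let $I$ be a quiet interval of length $\ell$ with $\|u\|_{S(I)}=\eta$. Then
$$
\frac1\ell\int_Im(t)\,dt\ge2\kappa,\qquad\text{where }\ m(t):=\max_{x\in\T^3}\|u(t)\|_{L^6(B(x,\ell))}.
$$
\end{lemma}
\begin{proof}
Let $I=[a,b]$. On one of the two halves $I'$ of $I$ we have $\|u\|_{S(I')}\ge\eta/2$. Time reversal
interchanges $z_0$ and $z_T$, so we may assume that $I'=[a+\ell/2,b]$. For $t\in I$, the Duhamel formula
reads
$$
u(t)=z_0(t)+w(t)-\int_a^tG(t-s)f(u(s))\,ds,\qquad w(t):=-\int_0^aG(t-s)f(u(s))\,ds.
$$
Since $\|f(u)\|_H\le C(1+\|u\|_{L^6}\|u\|^4_{L^{12}})$, estimates \eqref{2.str} and \eqref{4.quiet} give
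\begin{equation}\label{4.near}
\|u-w\|_{S(I)}\le\eb^{1/4}+C(\eb+E^{1/6}\eta^4)\le\eta/4
\end{equation}
if $c_1$ and $c_3$ are small. On the other hand, $w$ is bounded on $I'$. Indeed, $t-a\ge\ell/2$ there and
$|f|^{6/5}\le CF$, so \eqref{2.kir}, the H\"older inequality and \eqref{4.flux} show that, almost everywhere
on $I'\times\T^3$,
\begin{multline}\label{4.far}
|w(t,x)|\le\int_{\ell/2<|y|<t}\frac{|f(u(t-|y|,x+y))|}{4\pi|y|}\,dy\\
\le CE^{5/6}\Big(\int_{|y|>\ell/2}\frac{dy}{|y|^6}\Big)^{1/6}\le CE^{5/6}\ell^{-1/2}=:\lambda.
\end{multline}
Hence the truncation $v:=\min\{|u|,\lambda\}$ satisfies $|u|\le v+|u-w|$ on $I'\times\T^3$, and
\eqref{4.near} implies
\begin{equation}\label{4.v}
\|v\|_{S(I')}\ge\eta/4.
\end{equation}

It remains to bound $v$ in terms of $m$, for which we use a decomposition into cubes as in \cite{Li}. Fix
$t$ and split $\T^3$ into equal cubes $K$ with side between $\ell/2$ and $\ell$. Each of them lies in a ball
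of radius $\ell$. The H\"older and Sobolev inequalities for $\varphi:=v^3(t)$ give
$$
\int_Kv^{12}\,dx\le\|\varphi\|_{L^2(K)}\|\varphi\|^3_{L^6(K)}
\le Cm(t)^3\Big(\int_K\big(|\Nx\varphi|^2+\ell^{-2}\varphi^2\big)\,dx\Big)^{3/2}.
$$
We sum over the cubes using $\sum a_K^{3/2}\le(\sum a_K)^{3/2}$ and take the cube root. Since
$|\Nx\varphi|\le3\lambda^2|\Nx u|$ and $\varphi^2\le u^6$, the result is
$$
\|v(t)\|^4_{L^{12}}\le Cm(t)\big((\lambda^4+\ell^{-2})E\big)^{1/2}\le CE^{13/6}\ell^{-1}m(t).
$$
Together with \eqref{4.v}, this yields $\ell^{-1}\int_Im\,dt\ge c\eta^4E^{-13/6}\ge c\,c_1^4E^{-5/2}$, which
is at least $2\kappa$ if $c_2$ is small.
\end{proof}

Finite speed of propagation turns this concentration into a lower bound for $W$.

\begin{lemma}\label{Lem.low}
Let $J$ be a quiet interval, let $t_0\in J$, and let $I\subset J$ be a closed interval with
$\|u\|_{S(I)}=\eta$. Then
$$
\int_IW(t,t_0)\,dt\ge c\kappa^{12}\,\frac{|I|}{|J|}.
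$$
\end{lemma}
\begin{proof}
Let $t\in I$ be such that $m(t)\ge\kappa$, and let $B(x_0,|I|)$ be a ball on which the integral of $u^6(t)$
equals $m(t)^6$. By \eqref{2.f}, \eqref{4.speed} and \eqref{4.quiet},
$$
\int_{B(x_0,2|J|)}e(t_0,y)\,dy\ge c\,m(t)^6-(2E)^{1/2}\eb\ge\frac c2\,m(t)^6
$$
if $c_3$ is small, because $\kappa^6=c_2^6E^{-15}$. Any point of the first ball is within distance $3|J|$
of any point of the second, so $W(t,t_0)\ge c\,m(t)^{12}/|J|$. Consequently,
$W(t,t_0)\ge c\,(m(t)-\kappa)_+^{12}/|J|$ for \emph{all} $t\in I$. The claim now follows from the Jensen
inequality and Lemma \ref{Lem.conc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th.key}]
Suppose that $J_0$ is a quiet interval with $\|u\|^4_{S(J_0)}=2^n\eta^4$ for an integer $n\ge1$. For
$k=0,\dots,n-1$, cut $J_k$ into two intervals on which $u$ has equal Strichartz norms. Call the shorter one
$J_{k+1}$ and the other one $L_k$. Fix $t_0\in J_n$, so that $t_0\in J_k$ for every $k$.

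The interval $L_k$ splits into $2^{n-k-1}$ intervals $I$ with $\|u\|_{S(I)}=\eta$. We apply Lemma
\ref{Lem.low} with $J=J_k$ to each of them and add the results:
$$
\int_{L_k}W(t,t_0)\,dt\ge c\kappa^{12}\,\frac{|L_k|}{|J_k|}\ge\frac c2\,\kappa^{12}.
$$
The intervals $L_0,\dots,L_{n-1}$ do not overlap, so \eqref{4.W} gives
$n\le CE^2\kappa^{-12}\le CE^{32}$.

Since subintervals of quiet intervals are quiet, it follows that $\|u\|^4_{S(J)}\le2^{CE^{32}+1}$ for every
quiet $J$. Summing over the $CE^{18}$ quiet intervals which cover $[0,T]$ proves the theorem.
\end{proof}

\begin{cor}\label{Cor.reg}
Let $\mu\in L^1_{loc}(\R,H)$. Then the solution from Proposition \ref{Prop.loc} is global and, for all
$t\ge\tau$,
\begin{equation}\label{4.es}
\|u\|_{S([t,t+1])}\le Q_0\big(\En(\xi_u(t))^{1/2}+\|\mu\|_{M(t,t+1;H)}\big),\qquad Q_0(R):=\exp(CR^{64}).
\end{equation}
\end{cor}
\begin{proof}
Let $t<T_*$ and let $R\ge1$ be the argument of $Q_0$ in \eqref{4.es}. Take any $T\le1$ with $t+T<T_*$. By
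\eqref{3.dis} with initial time $t$, the functions $u$ and $g=\mu-\gamma\Dt u-u$ satisfy \eqref{4.E} on
$[t,t+T]$ with $E=CR^2$. So $\|u\|_{S([t,t+T])}\le Q_0(R)$ by Theorem \ref{Th.key}. If $T_*$ were finite,
the choice $t>T_*-1$ would contradict the last assertion of Proposition \ref{Prop.loc}. Hence $T_*=\infty$
and we may take $T=1$.
\end{proof}

\begin{rem}
Theorem \ref{Th.key} contains the Bahouri--G\'erard estimate. Let $v$ be a smooth solution of
\eqref{0.model} on $[0,T_0]\times\R^3$ with compact support and energy $E_0$. For large $L$, the solution
$L^{1/2}v(Lt,Lx)$ is supported in $[0,1]\times B(0,1)$ and can be viewed as a solution on $\T^3$. The
scaling changes neither the energy nor the Strichartz norm. Therefore
$\|v\|_{L^4(0,T_0;L^{12}(\R^3))}\le\exp(C(1+E_0)^{32})$ uniformly in $T_0$. For comparison, the bound in
\cite{T06} is $C(1+E_0)^{CE_0^{105/2}}$. We have not tried to optimize the exponent.
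\end{rem}

\section{The measure driven equation: proof of the main theorem}\label{s.mes}
The estimates obtained so far involve only the total variation of the force, so they survive
mollification.

\begin{proof}[Proof of Theorem \ref{Th.main}]
\emph{Step 1. Existence.} Let $\Phi(t):=\mu([\tau,t))$ for $t>\tau$ and $\Phi(t):=0$ for $t\le\tau$, and set
$\mu_n(t):=n(\Phi(t)-\Phi(t-1/n))$. The function $\Phi$ is left-continuous, so
$$
\int_\tau^t\mu_n(s)\,ds=n\int_{t-1/n}^t\Phi(s)\,ds\to\Phi(t)\quad\text{in $H$ for every }t\ge\tau.
$$
Moreover, by the Fubini theorem,
\begin{equation}\label{5.mu}
\|\mu_n\|_{L^1(\tau,\tau+1;H)}\le\|\mu\|_{M(\tau,\tau+1;H)},\qquad
\sup_t\|\mu_n\|_{L^1(t,t+1;H)}\le2\|\mu\|_{M_b(\R,H)}.
\end{equation}
Let $u_n$ be the global solution with force $\mu_n$ and data $\xi_\tau$. By \eqref{3.dis} and \eqref{4.es},
the sequences $\xi_{u_n}$ and $u_n$ are bounded in $C([\tau,T];\E)$ and $S([\tau,T])$ respectively, for
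every $T$. By the Arzel\`a--Ascoli theorem, a subsequence of $u_n$ converges to some $u$ in
$C([\tau,T];H)$ for every $T$. Interpolation with the $L^6$-bound gives convergence in $C([\tau,T];L^5)$,
so $f(u_n)\to f(u)$ in $C([\tau,T];L^1)$. Hence the right-hand side of
$$
\Dt u_n(t)=u'_\tau-\gamma(u_n(t)-u_\tau)-\int_\tau^t\big((1-\Dx)u_n+f(u_n)\big)\,ds+\int_\tau^t\mu_n\,ds
$$
converges in $H^{-2}$ for every $t$. It follows that $\xi_{u_n}(t)\to\xi_u(t)$ weakly in $\E$ for every
$t\ge\tau$, where we take the representative
\begin{equation}\label{5.int}
\Dt u(t)=u'_\tau-\gamma(u(t)-u_\tau)-\int_\tau^t\big((1-\Dx)u+f(u)\big)\,ds+\Phi(t).
\end{equation}
Differentiating \eqref{5.int}, we see that $u$ solves \eqref{eq.main} in distributions. All terms on the
right of \eqref{5.int} except $\Phi$ are continuous in $H^{-2}$, and $\xi_u$ is bounded in $\E$. So $\xi_u$
is weakly left-continuous and
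\begin{equation}\label{5.jump}
\xi_u(t+0)=\xi_u(t)+\{0,\mu(\{t\})\},\qquad t\ge\tau.
\end{equation}
Also $u\in S([\tau,T])$ by weak compactness. Thus $u$ is a global Shatah--Struwe solution. It is unique by
Proposition \ref{Prop.uni}.

\emph{Step 2. Estimates.} We pass to the limit in \eqref{3.dis}, using \eqref{5.mu}, the weak lower
semicontinuity of norms, and the Fatou lemma for $F$. This gives
\begin{equation}\label{5.dis}
\En(\xi_u(t))^{1/2}+\|\mu\|_{M(t,t+1;H)}\le Ae^{-\delta(t-\tau)}+B,
\end{equation}
where $A:=C(1+\|\xi_\tau\|_\E)^3$ and $B:=C(1+\|\mu\|_{M_b(\R,H)})$. In the same way we obtain
\eqref{4.es} for $t=\tau$. By \eqref{5.jump} and uniqueness, the restriction of $u$ to $[t,\infty)$ is the
solution with data $\xi_u(t)$ at time $t$, so \eqref{4.es} holds for all $t\ge\tau$.

Estimate \eqref{0.es} now follows from $Q_0(R_1+R_2)\le Q_0(2R_1)+Q_0(2R_2)$. Since $Q_0$ is convex and
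$Q_0(0)=1$, estimates \eqref{4.es} and \eqref{5.dis} also give
$$
\|u\|_{S([t,t+1])}\le Q_0\big(2Ae^{-\delta(t-\tau)}\big)+Q_0(2B)\le Q_0(2A)e^{-\delta(t-\tau)}+1+Q_0(2B).
$$
Together with \eqref{5.dis}, this is \eqref{0.dis}. In both estimates we may take
$Q(R)=\exp(C(1+R)^{192})$. Finally, the Lipschitz dependence on $\xi_\tau$ follows from \eqref{3.lip} and
\eqref{0.dis}.
\end{proof}

\section{Appendix: Cone and Morawetz estimates}\label{s.ap}
Here we prove Lemma \ref{Lem.cl}. The arguments are classical, see \cite{Mo,So}; we check that they apply
to \eqref{4.eq} at the available regularity. By translation, we may assume that the point $x$ of the lemma
is the origin.

\begin{proof}[Proof of \eqref{4.speed} and \eqref{4.flux}]
The derivation of \eqref{3.loc} applies to \eqref{4.eq} without change. Let $\theta:\R\to[0,1]$ be smooth,
non-increasing and equal to zero on $[3,\infty)$. We test \eqref{3.loc} with the Lipschitz function
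$\theta(s+|y|)$ on $[t_1,t_2]\times\R^3$, where $0\le t_1\le t_2\le T$. Its support in $y$ lies in one
periodicity cell. Since $\theta'\le0$ and $e-|\Dt u||\Nx u|\ge F(u)$, we get
\begin{multline}\label{6.cone}
\int e(t_2,y)\theta(t_2+|y|)\,dy+\int_{t_1}^{t_2}\!\!\int|\theta'(s+|y|)|\,F(u(s,y))\,dy\,ds\\
\le\int e(t_1,y)\theta(t_1+|y|)\,dy+(2E)^{1/2}\|g\|_{L^1(t_1,t_2;H)}.
\end{multline}
Letting $\theta$ tend to the indicator function of $(-\infty,t_2+r]$, we obtain \eqref{4.speed} for
$t_0\le t$. The case $t_0>t$ follows by time reversal.

Next, take $t_1=0$, $t_2=T$ and $\theta'=-\psi$, where $\psi\in C_0^\infty(0,T)$ is non-negative and has
integral one. After the substitution $t=s+|y|$, inequality \eqref{6.cone} gives
$$
\int_0^T\psi(t)\int_{|y|<t}F(u(t-|y|,y))\,dy\,dt\le(1+\sqrt2)E.
$$
Since $\psi$ is arbitrary, \eqref{4.flux} follows.
\end{proof}

\begin{proof}[Proof of \eqref{4.mor}]
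For $a\in C^\infty(\T^3)$, the operator $\Lambda u:=\Nx a\cdot\Nx u+\frac12(\Dx a)u$ is skew-symmetric in
$H$. Multiplying \eqref{4.eq} by $\Lambda u$ and integrating by parts, we obtain
\begin{multline}\label{6.mor}
\int_0^T\!\!\int_{\T^3}\Big(D^2a(\Nx u,\Nx u)-\frac14(\Dx^2a)u^2+\frac12(\Dx a)\big(uf(u)-2F(u)\big)\Big)\,dx\,dt\\
=\int_0^T(g,\Lambda u)\,dt-(\Dt u,\Lambda u)\Big|_{t=0}^{t=T}.
\end{multline}
This is justified by mollification in $x$ and the chain rule, exactly as for \eqref{3.loc}.

Let $\rho:=(|x|^2+\sigma^2)^{1/2}$ with $0<\sigma\le1$, and take $a=\chi\rho$, where $\chi$ is a smooth
cut-off equal to one on $B(0,1)$ and supported in $B(0,2)$. Uniformly in $\sigma$, we have $|\Nx a|\le C$
and $|\Dx a|\le C/|x|$. So $\|\Lambda u\|_H\le C\|u\|_{H^1}\le CE^{1/2}$ by the Hardy inequality, and the
right-hand side of \eqref{6.mor} is at most $CE$. Outside $B(0,1)$ the derivatives of $a$ are bounded
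uniformly in $\sigma$, so the contribution of this region to the left-hand side is at most $CE$ in absolute
value. In $B(0,1)$,
$$
D^2a\ge0,\qquad\Dx^2a=-15\sigma^4\rho^{-7}\le0,\qquad 2\rho^{-1}\le\Dx a\le3\rho^{-1}.
$$
The last inequality of \eqref{2.f} therefore gives $\int_0^T\int_{B(0,1)}u^6\rho^{-1}\,dx\,dt\le CE$. It
remains to let $\sigma\to0$ and to note that the part of the integral in \eqref{4.mor} outside $B(0,1)$ is
bounded by $CE$ because of \eqref{4.E}.
\end{proof}

\end{document}
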